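\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Joint Gaussian approximation along infinitely many meshes of the signed cubic variation of fractional Brownian motion}
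\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the sum of the cubed increments, at mesh $1/n$, of a fractional Brownian motion with Hurst parameter $1/6$. We couple the entire sequence $\{W_n\}$ with a jointly Gaussian sequence of Brownian motions so that the uniform error stays bounded almost surely. Along a subsequence $\{a_n\}$, the error can be made to tend to zero if and only if $\{a_n\}$ has density zero. For $a_n=\flr{n^\mu}$ and $1<\mu\le3$, the best possible error is $n^{-(\mu-1)/2}$, up to logarithms. These results extend the known joint limit theorems for two subsequences.

\bigskip
\noindent{\bf AMS subject classifications:} Primary 60G22; secondary 60F15, 60F17.

\noindent{\bf Keywords and phrases:} Fractional Brownian motion, cubic variation, strong approximation, Wiener chaos.
\end{abstract}

\section{Introduction}

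Let $B$ be a two-sided fractional Brownian motion with Hurst parameter $1/6$. For $a\in\bN$, put
\[
W_a(t)=\sum_{j=1}^{\flr{at}}\big(B(j/a)-B((j-1)/a)\big)^3 .
\]
Nualart and Ortiz-Latorre \cite{NO} showed that, as $a\to\infty$, $W_a$ converges in law to a Brownian motion independent of $B$, with variance $\kappa^2t$ (see \eqref{kappa}). Burdzy, Nualart and Swanson \cite{BNS} compared two subsequences. Under arithmetic conditions on $\{a_n\}$ and $\{b_n\}$, they proved that $(B,W_{a_n},W_{b_n})$ converges in law to $B$ together with an independent, jointly Gaussian pair of Brownian motions, whose covariance is $\int_0^t\rho(s)\,ds$.

Nualart and Swanson \cite[Theorem 2.2]{NS} then identified all the possible limits. Suppose that $b_n/a_n\to L\in(0,\infty)$, and let
\[
f_L(x)=\sum_{m\in\bZ}\big(|x-m+1|^{1/3}+|x-m-L|^{1/3}-|x-m|^{1/3}-|x-m+1-L|^{1/3}\big)^3 .
\]
If $L=p/q$ in lowest terms and $|b_n-La_n|\to k<\infty$, then $\rho(t)=\frac3{4p}\sum_{j=1}^qf_L(j/q+kt)$. If $L$ is irrational or $|b_n-La_n|\to\infty$, then $\rho\equiv\frac3{4L}\int_0^1f_L(x)\,dx$. Both papers rely on the theorem of Peccati and Tudor \cite{PT}, which applies to any fixed number of subsequences. The same restriction is present in Peccati's version \cite{Pe}, where the covariances need not converge.

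Here we determine how many of the processes $W_a$ can be made jointly Gaussian at once. We work with one fixed, jointly Gaussian family $X=\{X_a\}_{a\in\bN}$ of Brownian motions, whose covariance is asymptotically that of $\{W_a\}$. Let $a_1<a_2<\cdots$ be any positive integers, and let $\|\cdot\|_\infty$ be the uniform norm on $[0,1]$. We prove the following.
\begin{itemize}
\item[(i)] For each $0\le\gamma<1/4$, there is a coupling of $B$ and $X$ such that
\[
E\sup_n\,(a_n/n)^\gamma\,\|W_{a_n}-X_{a_n}\|_\infty\le C_\gamma ,
\]
where $C_\gamma$ does not depend on the sequence. Taking $a_n=n$ gives $\sup_n\|W_n-X_n\|_\infty<\infty$ a.s., although $W_n(1)$ reaches values of order $\sqrt{\log n}$.
\item[(ii)] The error can be made to tend to zero a.s.\ if and only if $\{a_n\}$ has density zero. Otherwise, no jointly Gaussian sequence approximates $W_{a_n}(1)$ with an error tending to zero, even in probability. In particular, the bounded error in (i) is optimal for the full sequence.
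\item[(iii)] There is also a coupling with error $O\big((n/a_n)^{1/2}\log^5a_n+a_n^{-1/3}\big)$ a.s. The exponent $1/2$ cannot be increased.
\item[(iv)] The joint Gaussian approximation of \cite{BNS,NS}, including the independence from $B$, remains valid when $\{a_n,b_n\}$ is replaced by a set $A_n\subset\bN$ with $\min A_n\to\infty$, if and only if $\sup_x|A_n\cap[1,x]|/x\to0$.
\end{itemize}
For example, (iv) allows any $o(n)$ of the integers larger than $n$, but not a positive proportion of those in $[n,2n]$. We do not know whether (i) holds for $1/4\le\gamma<1/2$; see Remark \ref{R:open}.

The main difficulty in (i) is that the estimates can afford no logarithm of the dimension. Such factors occur in the bounds of Koike \cite{Ko} for maxima of Wiener functionals, and in Yurinskii-type couplings in the maximum norm \cite{CMU}. We embed the variables in a martingale and compare it with a Gaussian martingale, following Eldan, Mikulincer and Zhai \cite{EMZ}. We then let the coupling react to the error already made, so that it favors the coordinates where this error is large. The idea of steering a process in this way comes from Bansal's approach \cite{Ba} to Spencer's discrepancy theorem. The smoothed maximum that we use is due to Allen-Zhu, Liao and Orecchia \cite{ALO}, and was applied to discrepancy by Pesenti and Vladu \cite{PV}.

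Section 2 contains the basic estimates and the construction of $X$. The results above are stated precisely and proved in Section 3. Section 4 gives examples and a law of the logarithm for $W_n(1)$. Two auxiliary lemmas are placed in the Appendix.

\section{Preliminaries}

All paths are considered on $[0,1]$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $|\cdot|_p$ for the $\ell^p$ norm, and $|\cdot|$ for a Hilbert space norm or a cardinality. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_\tr$, $\|\cdot\|_\HS$ and $\|\cdot\|_\op$. Constants $C$ never depend on the sequence $\{a_n\}$. Couplings are realized on an extension of the probability space of $B$.

We use two standard facts about Gaussian variables (see \cite{Ja,NP}). The first is hypercontractivity: a polynomial $F$ of degree at most $q$, with values in a Euclidean space, satisfies $\|F\|_r\le(r-1)^{q/2}\|F\|_2$ for $r\ge2$. The second is the Poincar\'e inequality $\Var F\le E|\nabla F|^2$, for locally Lipschitz functions of a standard Gaussian vector.

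\subsection{Estimates for the increments}

We view $B$ as an isonormal process over a Hilbert space $\fH$. The multiple integrals are denoted by $I_q$, the Hermite polynomials by $h_q$, and the Malliavin derivative by $\nabla$. For a function of finitely many Gaussian variables, $\nabla$ is the usual gradient in orthonormal coordinates. Write
\[
Y_{j,a}=a^{1/6}\big(B(j/a)-B((j-1)/a)\big)=I_1(e_{j,a}).
\]
Then $\ang{e_{j,a},e_{k,a}}=\varphi(j-k)$, where
\begin{equation}\label{kappa}
\varphi(m)=\tfrac12\big(|m+1|^{1/3}+|m-1|^{1/3}-2|m|^{1/3}\big),\qquad
\kappa^2=6\sum_{m\in\bZ}\varphi(m)^3 .
\end{equation}
We have $\varphi(0)=1$, and $-C|m|^{-5/3}\le\varphi(m)<0$ for $m\ne0$. The sum $\sum_m\varphi(m)$ telescopes to $0$, so $\sum_m|\varphi(m)|=2$. Consequently, for $q=1,2,3$, vectors $x_j$ in a Hilbert space $\mathfrak K$, and $f\in\fH^{\otimes q}\otimes\mathfrak K$,
\begin{equation}\label{bessel}
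\Big|\sum_je_{j,a}^{\otimes q}\otimes x_j\Big|^2\le2\sum_j|x_j|^2,\qquad
\sum_j\big|e_{j,a}^{\otimes q}\otimes_qf\big|^2\le2|f|^2 .
\end{equation}
The first inequality is Schur's test, and the second is its dual.

For $J\subset\{1,\dots,a\}$, set $F_{a,J}=a^{-1/2}\sum_{j\in J}h_3(Y_{j,a})$. As in \cite{BNS}, we isolate the part of $W_a$ that lies in the third chaos:
\begin{equation}\label{wt}
\wt W_a(t)=F_{a,\{1,\dots,\flr{at}\}}=W_a(t)-3a^{-1/3}B(\flr{at}/a).
\end{equation}

\begin{lemma}\label{L:basic}
Let $Y_a^*=\max_{j\le a}|Y_{j,a}|$.
\begin{enumerate}[(i)]
\item $EF_{a,J}^2\le12|J|/a$, and $E\ang{\nabla F_{a,J},h}^2\le C|h|^2/a$ for $h\in\fH$.
\item $|\nabla F_{a,J}|\le C(1+Y_a^*)^2$ and $\|\nabla^2F_{a,J}\|_\op\le Ca^{-1/2}Y_a^*$.
\item If $\mathcal P$ is a family of disjoint subsets of $\{1,\dots,a\}$ and $F$ belongs to the third chaos, then
\[
\sum_{J\in\mathcal P}\Var\ang{\nabla F_{a,J},\nabla F}\le Ca^{-1}EF^2 .
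\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{bessel} and the formulas
\[
\nabla F_{a,J}=3a^{-1/2}\sum_{j\in J}h_2(Y_{j,a})e_{j,a},\qquad
\nabla^2F_{a,J}=6a^{-1/2}\sum_{j\in J}Y_{j,a}\,e_{j,a}^{\otimes2}.
\]
For (iii), write $F=I_3(f)$ with $f$ symmetric, and let $f_J=a^{-1/2}\sum_{j\in J}e_{j,a}^{\otimes3}$. The product formula for multiple integrals gives
\[
\Var\ang{\nabla F_{a,J},\nabla F}\le C\big(|f_J\otimes_1f|^2+|f_J\otimes_2f|^2\big).
\]
For $q=1,2$, the first inequality in \eqref{bessel} shows that $|f_J\otimes_qf|^2\le2a^{-1}\sum_{j\in J}|e_{j,a}^{\otimes q}\otimes_qf|^2$. Now sum over $J$ and use the second one.
\end{proof}

Let $L_a=\flr{\log_2a}+1$. For $0\le l\le L_a$ and $1\le k\le2^l$, define
\[
V_{a,l,k}=\wt W_a(k2^{-l})-\wt W_a((k-1)2^{-l}).
\]
There are at most $4a$ such variables for each $a$. Each has the form $F_{a,J}$ with $|J|\le3a2^{-l}$, and the sets $J$ are disjoint when $a$ and $l$ are fixed.

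\subsection{The Gaussian family}

Let $\{G_a(t):a\in\bN,\ t\in[0,1]\}$ be a centered Gaussian family with covariance
\[
E[G_a(s)G_b(t)]=E[\wt W_a(s)\wt W_b(t)]=\frac6{\sqrt{ab}}\sum_{j\le as}\sum_{k\le bt}\ang{e_{j,a},e_{k,b}}^3 .
\]
Like $\wt W_a$, the process $G_a$ is constant on the intervals $[j/a,(j+1)/a)$. Denote its dyadic increments by $V^G_{a,l,k}$. Each of these intervals contains a multiple $t$ of $2^{-L_a}$, and $[0,t]$ splits into dyadic intervals, at most one of each length. Hence, in any coupling,
\begin{equation}\label{chain}
\|\wt W_a-G_a\|_\infty\le\sum_{l=0}^{L_a}\max_k|V_{a,l,k}-V^G_{a,l,k}| .
\end{equation}

\begin{lemma}\label{L:X}
There are Brownian motions $X_a$ with variance $\kappa^2t$ such that $\{G_a,X_a\}_{a\in\bN}$ is jointly Gaussian, $E|G_a(t)-X_a(t)|^2\le C/a$, and
\[
E\sup_a\,a^{1/2}(\log2a)^{-1/2}\|G_a-X_a\|_\infty\le C .
\]
\end{lemma}

\begin{proof}
The vector $g$ of the $a$ jumps of $G_a$ has covariance $R/a$, where $R=(6\varphi(j-k)^3)_{j,k\le a}$. This matrix is diagonally dominant, hence invertible. Set $X_a(j/a)=\kappa\sum_{k\le j}(R^{-1/2}g)_k$, and interpolate with independent Brownian bridges. With $J=\{1,\dots,j\}$,
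\[
E|G_a(j/a)-X_a(j/a)|^2=\frac{|(R^{1/2}-\kappa)1_J|^2}a\le\frac{|(R-\kappa^2)1_J|^2}{\kappa^2a}\le\frac Ca,
\]
because $|(R-\kappa^2)1_J|_1\le12\sum_m|m||\varphi(m)|^3$. These differences, and the oscillations of $X_a$ on the intervals of the grid, have $L^r$ norms at most $C\sqrt{r/a}$. Lemma \ref{L:max} completes the proof.
\end{proof}

From now on, $X$ denotes a family with this law. By the lemma,
\begin{equation}\label{cov}
\big|E[X_a(s)X_b(t)]-E[\wt W_a(s)\wt W_b(t)]\big|\le C(a\wedge b)^{-1/2}.
\end{equation}

\subsection{Martingale embedding in the third chaos}\label{S:embed}

Let $\{F_i\}_{i\in I}$ be a countable family in the third chaos, each member of which depends on finitely many Gaussian variables. Define
\[
\Gamma_{ii'}=\ang{\nabla F_i,\nabla F_{i'}},\qquad \Sigma=E\Gamma,\qquad D=\Gamma-\Sigma .
\]
Then $\Sigma_{ii'}=3E[F_iF_{i'}]$. A \emph{Gaussian counterpart} of $\{F_i\}$ is a centered Gaussian family $\{F_i'\}$, coupled with $\{F_i\}$, that has the same covariance.

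If $I$ is finite, we may regard $F=(F_i)$ and $\Gamma$ as polynomials in $\xi(1)$, where $\xi$ is a finite-dimensional standard Brownian motion. The martingale
\[
F(u)=E[F\mid\xi(v),\,v\le u]=u^{3/2}F(\xi(u)/\sqrt u),\qquad 0\le u\le1,
\]
then satisfies
\begin{equation}\label{bracket}
d\ang F(u)=\Gamma(u)\,du,\qquad \Gamma(u)=u^2\,\Gamma(\xi(u)/\sqrt u).
\end{equation}
The process $\Gamma(u)$ is a polynomial in $(u,\xi(u))$, and for fixed $u$ it has the law of $u^2\Gamma$.

To pass from finite to countable families, we argue as follows. Suppose that we have couplings whose two marginals converge weakly in $\bR^I$. They form a tight sequence, and any limit point couples the limiting marginals. An upper bound on the expectation of a nonnegative lower semicontinuous function passes to this limit. Finally, regular conditional distributions allow us to realize the limit on an extension of the space of $B$.

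\section{Main results and proofs}

We begin with two criteria for the existence of a close Gaussian counterpart. The first controls all the coordinates at once. Fix
\[
\eta=1/32,\qquad p=2/(1+\eta).
\]
Suppose that $I$ is partitioned into nonempty finite blocks $I_b$, and choose numbers $d_b\ge|I_b|$. Let $D_{bc}$ be the submatrix of $D$ indexed by $I_b\times I_c$. Define
\begin{equation}\label{theta}
\theta_{bc}=\sup\big\{\|\diag(v)D_{bc}\diag(v')\|_\tr:\ |v|_p\le d_b^{\eta/2},\ |v'|_p\le d_c^{\eta/2}\big\}.
\end{equation}
Note that $\theta_{bc}=\theta_{cb}$.

\begin{thm}\label{T:crit1}
In the setting of Section \ref{S:embed}, there is a Gaussian counterpart such that
\[
E\sup_i|F_i-F_i'|\le3+\frac4\eta\,E\sup_b\sum_c\theta_{bc}+\sum_b\exp(-d_b^\eta).
\]
\end{thm}

\begin{proof}
Assume first that $I$ is finite. Let $\ep>0$, let $\beta$ be an independent standard Brownian motion in $\bR^I$, and put
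\[
F^\ep(u)=F(u)+\ep\beta(u),\qquad M(u)=\Gamma(u)+\ep^2\Id,\qquad S(u)=u^2\Sigma+\ep^2\Id .
\]
Define $\theta_{bc}(u)$ by \eqref{theta}, with $M(u)-S(u)$ in place of $D$. Set
\[
\lambda_b=d_b^\eta,\qquad A_b(u)=\frac4\eta\int_0^u\sum_c\theta_{bc}(w)\,dw .
\]

Let $\Psi_b$ and $v_b$ be the functions on $\bR^{I_b}$ given by Lemma \ref{L:soft} with $d=d_b$. We regard them as functions of $x\in\bR^I$, and define
\[
Z_b(u,x)=\exp\big(\lambda_b[\Psi_b(x)-A_b(u)-3]\big),\qquad Z=\sum_bZ_b .
\]
Let $R_b(x)$ be the matrix obtained by appending the column $\lambda_b^{1/2}\nabla\Psi_b(x)$ to $\diag(v_b(x))$. The block diagonal matrix
\[
Q(u,x)=\bigoplus_b\lambda_bZ_b\,R_bR_b^T
\]
is positive definite, and Lemma \ref{L:soft} gives
\begin{equation}\label{hess}
\nabla_x^2Z=\bigoplus_b\lambda_bZ_b\big(\nabla^2\Psi_b+\lambda_b\nabla\Psi_b\nabla\Psi_b^T\big)\le\frac2\eta\,Q .
\end{equation}

We claim that
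\begin{equation}\label{cost}
\|Q^{1/2}(M-S)Q^{1/2}\|_\tr\le4\sum_b\lambda_bZ_b\sum_c\theta_{bc}(u).
\end{equation}
Indeed, the matrix $R_b^T(M-S)_{bc}R_c$ splits into four parts, according to the two parts of $R_b$ and of $R_c$. Each has trace norm at most $\theta_{bc}(u)$. For the diagonal parts this is the definition. For the appended columns it follows by convexity, since $\lambda_b^{1/2}\nabla\Psi_b$ is a convex combination of signed coordinate vectors of length $d_b^{\eta/2}$, and these are admissible in \eqref{theta}. If $Q=RR^T$, then $Q^{1/2}(M-S)Q^{1/2}$ and $R^T(M-S)R$ have the same trace norm. The left side of \eqref{cost} is therefore at most
\[
4\sum_{b,c}(\lambda_bZ_b\,\lambda_cZ_c)^{1/2}\theta_{bc}(u),
\]
and \eqref{cost} follows from the symmetry of $\theta$.

We now define the coupling. Let $\wh M=Q^{1/2}MQ^{1/2}$, $\wh S=Q^{1/2}SQ^{1/2}$, and
\[
T(u,x)=Q^{-1/2}\wh S^{1/2}\wh M^{-1/2}Q^{1/2}.
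\]
Then $TMT^T=S$. The Powers--St{\o}rmer inequality \cite[Lemma 4.1]{PS} states that $\|\wh M^{1/2}-\wh S^{1/2}\|_\HS^2\le\|\wh M-\wh S\|_\tr$. Thus
\begin{equation}\label{ps}
\tr\big(Q(\Id-T)M(\Id-T)^T\big)=\|\wh M^{1/2}-\wh S^{1/2}\|_\HS^2\le\|Q^{1/2}(M-S)Q^{1/2}\|_\tr .
\end{equation}
Consider the equation
\[
dF'(u)=T(u,\cE(u))\,dF^\ep(u),\qquad \cE=F^\ep-F',\qquad F'(0)=0 .
\]
The coefficient is a smooth function of $x$ and of the continuous adapted processes $M$, $S$ and $A_b$. So there is a solution up to an explosion time. Before that time, $d\ang{F'}=S(u)\,du$. This bracket is bounded, so explosion does not occur. It is also deterministic, so by L\'evy's theorem $F'(1)$ is centered Gaussian with covariance $\Sigma/3+\ep^2\Id$.

By It\^o's formula and \eqref{hess}--\eqref{ps}, the drift of $Z(u,\cE(u))$ is at most
\[
\frac4\eta\sum_b\lambda_bZ_b\sum_c\theta_{bc}(u)-\sum_b\lambda_bZ_b\frac{dA_b}{du}=0 .
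\]
This process is positive, so it is a supermartingale. Since $\Psi_b(0)\le2$, we get $EZ(1,\cE(1))\le\sum_be^{-\lambda_b}$. For $i\in I_b$, using $\lambda_b\ge1$,
\[
|\cE_i(1)|\le\Psi_b(\cE(1))\le3+A_b(1)+Z(1,\cE(1)).
\]
As $M(u)-S(u)$ has the law of $u^2D$, we also have $E\max_bA_b(1)\le\frac4\eta E\max_b\sum_c\theta_{bc}$. This proves the asserted bound for the pair $(F^\ep(1),F'(1))$. For the general case, exhaust $I$ by finite unions of blocks, let $\ep\to0$, and pass to the limit as in Section \ref{S:embed}.
\end{proof}

The second criterion bounds the error in each coordinate separately.

\begin{thm}\label{T:crit2}
Suppose that $\sum_i\Var\ang{\nabla F_i,\nabla\Phi}\le E\Phi^2$ for every $\Phi$ in the third chaos. Then there is a Gaussian counterpart such that $\|F_i-F_i'\|_r\le Cr^{5/2}$ for all $i\in I$ and $r\ge2$.
\end{thm}

\begin{proof}
We may assume that $I$ is finite. Taking $\Phi=\sum_iv_iF_i$ gives $E|Dv|^2\le v^T\Sigma v$. In particular, $D$ vanishes on the kernel of $\Sigma$. For $k\in\bZ$, let $P_k$ be the spectral projection of $\Sigma$ for the interval $(2^{k-1},2^k]$. Define
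\[
\Pi_k=\tfrac12P_k+\sum_{j<k}P_j,\qquad \Lambda=\sum_k\Pi_kDP_k\Sigma^{-1/2},
\]
where the inverse is taken on the range of $\Sigma$. Then $\Lambda\Sigma^{1/2}+\Sigma^{1/2}\Lambda^T=D$, and
\begin{equation}\label{Lambda}
E|\Lambda^Tv|^2\le\sum_k2^{1-k}E|D\Pi_kv|^2\le\sum_k2^{1-k}\sum_{j\le k}2^j|P_jv|^2\le4|v|^2 .
\end{equation}

Put $\Lambda(u)=u\Lambda(\xi(u)/\sqrt u)$, and let $\beta'$ be a standard Brownian motion in $\bR^I$, independent of $\xi$. By \eqref{bracket}, the bracket of the martingale $F(u)+\int_0^u\Lambda\,d\beta'$ has density
\[
\Gamma(u)+\Lambda(u)\Lambda(u)^T=\big(u\Sigma^{1/2}+\Lambda(u)\big)\big(u\Sigma^{1/2}+\Lambda(u)\big)^T .
\]
A continuous martingale with bracket density $\sigma\sigma^T$ can be written as $\int\sigma\,d\beta$, for a standard Brownian motion $\beta$ on an extension \cite[Theorem II.7.1$'$]{IW}. Apply this with $\sigma(u)=u\Sigma^{1/2}+\Lambda(u)$. Then $F'=\int_0^1u\Sigma^{1/2}\,d\beta(u)$ is a Gaussian counterpart of $F$, and
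\[
F-F'=\int_0^1\Lambda\,d\beta-\int_0^1\Lambda\,d\beta' .
\]
The rows of $\Lambda$ are polynomials of degree at most four. By \eqref{Lambda} and hypercontractivity, their $L^r$ norms are at most $2r^2$. The Burkholder--Davis--Gundy inequality, which holds with constant $C\sqrt r$ \cite{Da}, finishes the proof.
\end{proof}

We can now prove the upper bounds.

\begin{thm}\label{T:main}
Let $a_1<a_2<\cdots$ be a finite or infinite sequence in $\bN$.
\begin{enumerate}[(i)]
\item For every $0\le\gamma<1/4$, there is a coupling of $B$ and $X$ such that
\[
E\sup_n\,(a_n/n)^\gamma\,\|W_{a_n}-X_{a_n}\|_\infty\le C_\gamma .
\]
The same bound holds with $\wt W$ in place of $W$.
\item There is a coupling of $B$ and $X$ such that
\[
E\sup_n\,(a_n/n)^{1/2}(\log2a_n)^{-5}\,\|\wt W_{a_n}-X_{a_n}\|_\infty\le C .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{wt} and Lemma \ref{L:X}, it suffices to prove both bounds for $\wt W_{a_n}-G_{a_n}$. A Gaussian counterpart of the variables $V_{a_n,l,k}$ has the law of the variables $V^G_{a_n,l,k}$, and so it can be completed to a copy of $(G,X)$.

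We start with (ii). Let
\[
F_{n,l,k}=c_0(a_n/n)^{1/2}(\log2a_n)^{-3/2}\,V_{a_n,l,k}.
\]
By Lemma \ref{L:basic}(iii) and the inequality $a_n\ge n$,
\[
\sum_{n,l,k}\Var\ang{\nabla F_{n,l,k},\nabla\Phi}\le Cc_0^2\sum_n\frac{L_{a_n}+1}{n(\log2a_n)^3}\,E\Phi^2\le Cc_0^2\,E\Phi^2 .
\]
Thus Theorem \ref{T:crit2} applies if $c_0$ is a small constant. By Lemma \ref{L:max}, there is a random variable $\Xi$, with $E\Xi\le C$, such that
\[
|V_{a_n,l,k}-V^G_{a_n,l,k}|\le\Xi\,(n/a_n)^{1/2}(\log2a_n)^4
\]
for all $n,l,k$. Now (ii) follows from \eqref{chain}.

For (i), we may assume that $\gamma=1/4-3\ep$ with $0<\ep\le1/16$. Constants may now depend on $\ep$. The blocks are indexed by triples $b=(m,s,l)$, with $0\le m\le s$ and $0\le l\le s+1$. The block $I_b$ consists of the indices $i=(n,l,k)$ such that
\[
2^m\le n<2^{m+1},\qquad 2^s\le a_n<2^{s+1},\qquad 1\le k\le2^l .
\]
Empty blocks are discarded. Put
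\[
\sigma=s-m,\qquad d_b=2^{m+l},\qquad w_b=2^{\gamma\sigma+\ep l},\qquad F_i=w_bV_{a_n,l,k}\quad(i\in I_b).
\]
At most $2^m$ blocks share the same $(m,l)$, so $\sum_b\exp(-d_b^\eta)\le C$. We will show that
\begin{equation}\label{goal}
E\sup_b\sum_c\theta_{bc}\le C .
\end{equation}
Theorem \ref{T:crit1} then gives $|V_{a_n,l,k}-V^G_{a_n,l,k}|\le\Xi/w_b$, with $E\Xi\le C$. Since $2^{-\sigma}\le2n/a_n$, summing over $l$ in \eqref{chain} proves (i).

\medskip
\noindent\emph{Step 1: the mean of $\theta_{bc}$.} Let $c=(m',s',l')$ and $\sigma'=s'-m'$. Write $\Gamma^0$ and $D^0$ for the matrices associated with the unweighted variables $V_{a_n,l,k}$. For $0\le\nu\le m+l$ and $0\le\nu'\le m'+l'$, set $x=d_b2^{-\nu}\ge1$, $y=d_c2^{-\nu'}\ge1$, and
\[
N_{\nu\nu'}=2^{-(\nu+\nu')/2}\max\big\{\|D^0_{SS'}\|_\tr:\ S\subset I_b,\ S'\subset I_c,\ |S|\le2^\nu,\ |S'|\le2^{\nu'}\big\}.
\]
Suppose that $|v|_p\le d_b^{\eta/2}$, and order the coordinates of $v$ by decreasing modulus. Those with rank in $[2^\nu,2^{\nu+1})$ have modulus at most $d_b^{\eta/2}2^{-\nu/p}=x^{\eta/2}2^{-\nu/2}$. Treating $v'$ in the same way, we obtain
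\begin{equation}\label{dyadic}
\theta_{bc}\le w_bw_c\sum_{\nu,\nu'}(xy)^{\eta/2}N_{\nu\nu'} .
\end{equation}

We estimate $EN_{\nu\nu'}$ in two ways. For $i\in I_b$ and $i'\in I_c$, Lemma \ref{L:basic}(i) and (iii) give $\|D^0_{ii'}\|_2^2\le C\min(2^{-s-l'},2^{-s'-l})$. Hence, by hypercontractivity,
\begin{equation}\label{entry}
\|D^0_{ii'}\|_{16}\le C2^{-(s+l+s'+l')/4}.
\end{equation}
The rank of $D^0_{SS'}$ is at most $2^{\nu\wedge\nu'}$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\|D^0_{SS'}\|_\tr\le2^{(\nu\wedge\nu')/2}\,2^{(\nu+\nu')(1/2-1/16)}\Big(\sum_{i\in I_b,\,i'\in I_c}|D^0_{ii'}|^{16}\Big)^{1/16}.
\]
The right side does not depend on $S$ or $S'$. Using \eqref{entry} and $2(\nu\wedge\nu')=\nu+\nu'-|\nu-\nu'|$, we find
\[
EN_{\nu\nu'}\le C(xy)^{-3/16}\,2^{-(\sigma+\sigma')/4}\,2^{-|\nu-\nu'|/4}.
\]
Since $2^{-|\nu-\nu'|}\le xy\,2^{-|m+l-m'-l'|}$, it follows that
\begin{equation}\label{first}
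EN_{\nu\nu'}\le C(xy)^{-1/16}\,2^{-(\sigma+\sigma')/4}\,2^{-|m+l-m'-l'|/8}.
\end{equation}

For the second estimate, recall that vectors $g_i,g'_{i'}$ in a Hilbert space satisfy
\begin{equation}\label{gram}
\big\|(\ang{g_i,g'_{i'}})_{i,i'}\big\|_\tr\le\Big(\sum_i|g_i|^2\Big)^{1/2}\Big(\sum_{i'}|g'_{i'}|^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{L:basic}(i) and \eqref{entry}, and because $d_b\le2^{s+l}$ and $l\le s+1$,
\[
E\max_{i\in I_b}\Gamma^0_{ii}\le C2^{-l}+Cd_b^{1/4}2^{-(s+l)/2}\le C2^{-l/2}.
\]
Applying \eqref{gram} to $\Gamma^0$ and to its mean therefore gives
\begin{equation}\label{second}
EN_{\nu\nu'}\le C2^{-(l+l')/4}.
\end{equation}

Take the geometric mean of \eqref{first} and \eqref{second}, with weights $1-8\ep\ge1/2$ and $8\ep$. This yields
\[
w_bw_c\,EN_{\nu\nu'}\le C(xy)^{-1/32}\,2^{-\ep(\sigma+l+\sigma'+l')}\,2^{-|m+l-m'-l'|/16}.
\]
Since $\eta/2<1/32$, the sum in \eqref{dyadic} is dominated by a convergent geometric series. We conclude that
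\begin{equation}\label{mean}
E\theta_{bc}\le C2^{-\ep\tau(b,c)/2},\qquad \tau(b,c)=\sigma+l+\sigma'+l'+|m-m'| .
\end{equation}

\medskip
\noindent\emph{Step 2: concentration.} Call the ordered pair $(b,c)$ \emph{close} if $\tau(b,c)\le m/10$. For such a pair,
\[
0.9m\le s,s'\le1.1m,\qquad w_bw_c\le2^{m/40},\qquad (d_bd_c)^{\eta/2}\le2^{m/30}.
\]
The variable $\theta_{bc}$ is a norm of the polynomial matrix $D_{bc}$. Its derivative in a unit direction $h\in\fH$ is thus bounded by the same norm of the matrix with entries
\[
\ang{\nabla^2F_i\,h,\nabla F_{i'}}+\ang{\nabla F_i,\nabla^2F_{i'}\,h}.
\]
We estimate this norm by \eqref{gram}, Lemma \ref{L:basic}(ii), and the inequality $|v|_2\le|v|_p$. The result is
\[
|\nabla\theta_{bc}|\le C\,2^{m/30+m/40-0.45m}\Big(1+\max_{a\le2^{1.1m+1}}Y_a^*\Big)^3 .
\]
The maximum involves at most $2^{2.2m+2}$ standard Gaussian variables, so its $L^6$ norm is at most $C\sqrt{m+1}$. By the Poincar\'e inequality,
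\begin{equation}\label{conc}
E|\theta_{bc}-E\theta_{bc}|\le C2^{-m/4}
\end{equation}
for every close pair.

\medskip
\noindent\emph{Step 3: summation.} We have
\[
\sup_b\sum_c\theta_{bc}\le\sup_b\sum_cE\theta_{bc}+\sum_{(b,c)\text{ close}}|\theta_{bc}-E\theta_{bc}|+\sum_{(b,c)\text{ not close}}\theta_{bc}.
\]
The first term is bounded, by \eqref{mean}. For each $m$ there are at most $C(m+1)^5$ close pairs, so the second term has bounded expectation, by \eqref{conc}. By \eqref{mean} again, the third term has expectation at most $C\sum_m2^{-\ep m/40}$. This proves \eqref{goal}.
\end{proof}

We turn to the lower bound. It rests on the fact that a trigonometric polynomial with coefficients $W_a(1)$ can detect a local part of the path of $B$, and this prevents it from being Gaussian.

\begin{thm}\label{T:lower}
For every $\delta>0$, there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $K\le N/100$ be a positive integer. Let $A$ be a set of integers in $[N,1.1N]$, at mutual distances at least $K$, such that $K|A|\ge\delta N$. Then, for any jointly Gaussian processes $\{Z_a\}_{a\in A}$ coupled with $B$,
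\[
P\Big(\max_{a\in A}\|W_a-Z_a\|_\infty\ge cK^{-1/2}\Big)\ge c .
\]
If $K=1$, then also $\max_{a\in A}E|W_a(1)-Z_a(1)|^2\ge c$. The same statements hold for $\wt W$.
\end{thm}

\begin{proof}
The proof is the same for $W$ and $\wt W$. We may redefine $Z_a(0)$ to be $0$. Write $\chi(x)=e^{2\pi ix}$ and $t_j=(j-\frac12)/a$. Define
\begin{align*}
\wh W(a,l)&=\sum_{j=1}^a\chi(-lt_j)\big(W_a(j/a)-W_a((j-1)/a)\big),\\
T(x)&=N^{-1/2}\sum_{a\in A}\sum_{l=0}^{K-1}\chi((a+l)x)\,\wh W(a,l).
\end{align*}
Define $T^Z(x)$ in the same way from the $Z_a$. The frequencies $a+l$ are distinct, and $K|A|\le N$. By \eqref{bessel}, $E|\wh W(a,l)|^2\le30$, and so $\int_0^1E|T(x)|^2dx\le30$.

Let $\cE_a=W_a-Z_a$. Summation by parts gives
\[
\wh\cE(a,l)=\chi(-lt_a)\cE_a(1)+\big(1-\chi(-l/a)\big)\sum_{j=1}^{a-1}\chi(-lt_j)\cE_a(j/a).
\]
Parseval's identity modulo $a$ then shows that $\sum_{l<K}|\wh\cE(a,l)|^2\le CK^2\|\cE_a\|_\infty^2$. Hence
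\[
U:=\int_0^1|T(x)-T^Z(x)|^2dx\le CK\max_{a\in A}\|\cE_a\|_\infty^2 .
\]
If $K=1$, then $U=N^{-1}\sum_{a\in A}\cE_a(1)^2$. It is therefore enough to prove that $P(U\ge c_1)\ge c_1$ for some $c_1=c_1(\delta)>0$.

\medskip
\noindent\emph{Step 1: a test variable.} For a suitable $c_0>0$, the map
\[
B(t)\mapsto c_0\big(\chi(t\omega)-1\big)|\omega|^{-2/3}
\]
extends to an isometry from the complexified first chaos onto $L^2(\bR,d\omega)$. This is the spectral representation of $B$; complex conjugation corresponds to $f(\omega)\mapsto\overline{f(-\omega)}$. Fix a smooth function $\psi$, positive on $(0.3,0.4)$ and zero elsewhere, with $\int\psi^2=1$. For $x\in[1/3,2/3]$, let $\zeta=\zeta_x$ be the variable that corresponds to $N^{-1/2}\psi(\omega/N)\chi(x\omega)$. Then $E|\zeta|^2=1$ and $E\zeta^2=0$, so $\zeta$ is a standard complex Gaussian variable.

With $\lambda=a/N\in[1,1.1]$, the isometry gives $E[Y_{j,a}\bar\zeta]=ig_\lambda(N(t_j-x))$, where
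\[
g_\lambda(y)=\int\psi_\lambda(\omega)\chi(y\omega)\,d\omega,\qquad
\psi_\lambda(\omega)=2c_0\lambda^{1/6}\psi(\omega)\sin(\pi\omega/\lambda)\,\omega^{-2/3}\ge0 .
\]
By Wick's formula, $E[Y_{j,a}\bar\zeta^3]=0$ and $E[Y_{j,a}^3\bar\zeta^3]=6(E[Y_{j,a}\bar\zeta])^3$. Thus
\[
E[\wh W(a,l)\bar\zeta^3]=-6i\,a^{-1/2}\sum_{j=1}^a\chi(-lt_j)\,g_\lambda(N(t_j-x))^3 .
\]
The functions $g_\lambda$ decay rapidly, uniformly in $\lambda$, so extending the sum to $j\in\bZ$ changes it by $O(N^{-10})$. By Poisson's formula, the extended sum equals
\[
\frac aN\sum_{k\in\bZ}(-1)^k\,\psi_\lambda^{*3}\Big(\frac{ka+l}N\Big)\chi(-(ka+l)x).
\]
The convolution $\psi_\lambda^{*3}$ vanishes outside $(0.9,1.2)$, so only $k=1$ contributes. On $[1,1.11]$ it is bounded below by a positive constant, uniformly in $\lambda$. In $T(x)$, the phases $\chi(-(a+l)x)$ cancel. For $N\ge N_0(\delta)$, we obtain
\begin{equation}\label{corr}
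|E[T(x)\bar\zeta_x^3]|\ge\delta/C,\qquad x\in[1/3,2/3].
\end{equation}

\medskip
\noindent\emph{Step 2: growth of moments.} The conditional expectation $E[T(x)\mid\zeta]$ is a polynomial $q(\zeta)$ in $\zeta$ and $\bar\zeta$, of degree at most three. Therefore
\[
\int_0^1\chi(-3t)\,q(\chi(t)\zeta)\,dt=\alpha\zeta^3,\qquad\text{where }6\alpha=E[T(x)\bar\zeta^3].
\]
Conditioning and averaging over rotations both contract $L^r$, and $|\zeta|^2$ is a standard exponential variable. So \eqref{corr} implies
\begin{equation}\label{growth}
\|T(x)\|_r\ge|\alpha|\,\|\zeta^3\|_r\ge\delta r^{3/2}/C,\qquad r\ge2 .
\end{equation}

Suppose that $P(U\ge c_1)<c_1$. Then $\int_0^1E[|T(x)-T^Z(x)|^2\wedge1]\,dx\le E[U\wedge1]\le2c_1$. By Markov's inequality, some $x\in[1/3,2/3]$ satisfies both
\begin{equation}\label{goodx}
E|T(x)|^2\le210\qquad\text{and}\qquad E[|T(x)-T^Z(x)|^2\wedge1]\le14c_1 .
\end{equation}
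If $c_1$ is small, it follows that $P(|T^Z(x)|\le100)\ge3/4$. The real and imaginary parts of $T^Z(x)$ are Gaussian, so $\|T^Z(x)\|_r\le C\sqrt r$ for all $r\ge2$. By \eqref{growth}, we can choose $r=r(\delta)$ such that $\|T(x)-T^Z(x)\|_r\ge1$. On the other hand, $\|T(x)-T^Z(x)\|_{2r}\le Cr^{3/2}$ by hypercontractivity. The Paley--Zygmund inequality now bounds $P(|T(x)-T^Z(x)|\ge1/2)$ from below by a positive constant depending only on $\delta$. This contradicts \eqref{goodx} when $c_1$ is small enough.
\end{proof}

To apply this theorem, we use the following observation.
\begin{quote}
$(*)$ If $a_n\le n/\delta_0$, then for some $N\ge n/2$ the interval $[N,1.1N]$ contains at least $\delta N$ terms of the sequence, where $\delta>0$ depends only on $\delta_0$.
\end{quote}
Indeed, the terms $a_k$ with $n/2\le k\le n$ lie in $[n/2,n/\delta_0]$. This set is covered by boundedly many intervals $[N,1.1N]$ with $n/2\le N\le n/\delta_0$.

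\begin{thm}\label{T:iff}
For a strictly increasing infinite sequence $\{a_n\}$ in $\bN$, the following are equivalent.
\begin{enumerate}[(i)]
\item The sequence has density zero, that is, $a_n/n\to\infty$.
\item There is a coupling of $B$ and $X$ such that $\|W_{a_n}-X_{a_n}\|_\infty\to0$ a.s.
\item There is a jointly Gaussian sequence $\{Z_n\}$, coupled with $B$, such that $W_{a_n}(1)-Z_n\to0$ in probability.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{T:main}(i) shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). The Gaussian variables $Z_n$ are tight, hence bounded in $L^4$, and the $W_{a_n}(1)$ are also bounded in $L^4$. Thus $W_{a_n}(1)-Z_n\to0$ in $L^2$. If (i) failed, then $(*)$ would hold for a fixed $\delta_0$ and infinitely many $n$. This contradicts Theorem \ref{T:lower} with $K=1$.
\end{proof}

Our last result in this section includes the process $B$, as in \cite{BNS}. For a nonempty set $A=\{a_1<a_2<\cdots\}\subset\bN$, let
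\[
\delta(A)=\sup_{x\ge1}\frac{|A\cap[1,x]|}x=\sup_n\frac n{a_n}.
\]

\begin{cor}\label{C:weak}
For every nonempty $A\subset\bN$, one can couple $B$ with a pair $(B',X)$, where $B'$ has the law of $B$ and is independent of $X$, so that
\[
E\|B-B'\|_\infty\le C\delta(A)^{1/21},\qquad
E\sup_{a\in A}\|W_a-X_a\|_\infty\le C\delta(A)^{1/5}.
\]
Conversely, suppose that $\min A_n\to\infty$, and that $\sup_{a\in A_n}\|W_a-Z_a^n\|_\infty\to0$ in probability for some jointly Gaussian families $\{Z^n_a\}_{a\in A_n}$. Then $\delta(A_n)\to0$.
\end{cor}

\begin{proof}
The converse follows from $(*)$ and Theorem \ref{T:lower} with $K=1$.

For the first assertion, let $\delta=\delta(A)$ and $k=\lceil\delta^{-1/3}\rceil$. Note that $\min A\ge1/\delta$. Let $\xi_1,\dots,\xi_k$ be an orthonormal basis of the span of $B(1/k),\dots,B(k/k)$. Write $B=\sum_i\xi_ig_i+B^\perp$, where $g_i(t)=E[\xi_iB(t)]$ and $B^\perp$ is independent of $\xi$. Take independent copies $\xi^*$ of $\xi$ and $B^{\perp\perp}$ of $B^\perp$, and put
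\[
B^*=\sum_i\xi_i^*g_i+B^\perp,\qquad B'=\sum_i\xi_ig_i+B^{\perp\perp}.
\]
These are independent fractional Brownian motions. Couple $X$ with $B^*$ by Theorem \ref{T:main}(i), with $\gamma=1/5$, using independent additional randomness. Then $X$ is independent of $B'$.

Since $B$ and $B'$ agree at the points $j/k$, H\"older continuity gives $E\|B-B'\|_\infty\le Ck^{-1/7}\le C\delta^{1/21}$. Let $\wt W_a^*$ be the process \eqref{wt} built from $B^*$. By the Poincar\'e inequality in the variables $\xi$, and Lemma \ref{L:basic}(i),
\[
E|\wt W_a(t)-\wt W_a^*(t)|^2=2E\Var\big(\wt W_a(t)\mid B^\perp\big)\le Ck/a .
\]
Hypercontractivity and Lemma \ref{L:max} yield
\[
E\sup_{a\in A}\|\wt W_a-\wt W_a^*\|_\infty\le C\sqrt k\sup_{a\ge1/\delta}a^{-1/2}(\log2a)^{3/2}\le C\delta^{1/4}.
\]
Together with \eqref{wt} and the bound for $\wt W^*_a-X_a$, this proves the second inequality.
\end{proof}

\section{Remarks and examples}

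\begin{rmk}
Take $A=\{a_n,b_n\}$ in Corollary \ref{C:weak}. Then $\delta(A)\le2/(a_n\wedge b_n)$, so $(B,W_{a_n},W_{b_n})$ is asymptotically equal to the Gaussian process $(B',X_{a_n},X_{b_n})$, with no arithmetic hypothesis. By \eqref{cov}, its limit in law is determined by the limit of the covariances. These are the limits evaluated in \cite{BNS,NS}.

The choice of the interval $[0,1]$ is not essential. If $T\in\bN$, then $T^{-1/2}W_a(T\,\cdot)$ is the process $W_{Ta}$ built from the fractional Brownian motion $T^{-1/6}B(T\,\cdot)$. The results on $[0,T]$ follow by considering the sequence $\{Ta_n\}$.
\end{rmk}

\begin{expl}
If $a_n$ is the $n$th prime, then for each $\gamma<1/4$ we can achieve $\|W_{a_n}-X_{a_n}\|_\infty=O((\log n)^{-\gamma})$ a.s. If $\{a_n\}$ is an arithmetic progression, or the sequence of squarefree integers, the error can be made bounded but cannot be made to tend to zero.
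\end{expl}

\begin{expl}\label{E:power}
Let $a_n=\flr{n^\mu}$, with $\mu>1$. Theorem \ref{T:main}(ii) gives a coupling for which
\[
\|\wt W_{a_n}-X_{a_n}\|_\infty=O\big(n^{-(\mu-1)/2}\log^5n\big)\quad\text{a.s.}
\]
By \eqref{wt}, the same holds for $W$ if $\mu\le3$.

In the other direction, apply Theorem \ref{T:lower} with $N=a_n$, $K=\flr{n^{\mu-1}}$, and $A$ equal to the set of terms in $[N,1.1N]$. The gaps in $A$ are at least $K$, and $|A|$ is of order $n$, so the hypotheses hold for large $n$. It follows that no jointly Gaussian sequence achieves an error $o(n^{-(\mu-1)/2})$ a.s., for either $W$ or $\wt W$. For the squares, for instance, the optimal error is $a_n^{-1/4}$ up to logarithms.
\end{expl}

A bounded error is small enough to determine the extreme values of the full sequence.

\begin{cor}
Almost surely,
\[
\lim_{N\to\infty}\frac{\max_{n\le N}W_n(1)}{\sqrt{2\log N}}=\Big(\kappa^2-\frac34\int_0^1f_1(x)\,dx\Big)^{1/2}.
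\]
\end{cor}

\begin{proof}
By Theorem \ref{T:main}(i) with $a_n=n$, we may replace $W_n(1)$ by $X_n(1)$. Denote the right side by $\sqrt v$. The theorem of \cite{NS} quoted in the Introduction, with uniform integrability and \eqref{cov}, shows that $E|X_{a_n}(1)-X_{b_n}(1)|^2\to2v$ whenever $a_n\to\infty$, $b_n/a_n\to1$ and $|b_n-a_n|\to\infty$. Hence, given $\ep>0$, there is an integer $K$ such that
\[
\big|E|X_a(1)-X_b(1)|^2-2v\big|\le2\ep\qquad\text{if}\quad a+K\le b\le(1+1/K)a .
\]
Let $N_k=(1+1/K)^k$, and split the integers in $[N_k,N_{k+1})$ into residue classes modulo $K$. Each class has order $N_k$ elements. We compare with independent Gaussian variables, using the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}. The expected maximum of $X_n(1)$ over a class, divided by $\sqrt{2\log N_k}$, then lies between $\sqrt{(v-\ep)_+}-o(1)$ and $\sqrt{v+\ep}$. By Gaussian concentration \cite[Theorem 2.1.1]{AT}, this maximum deviates from its mean by more than $\ep\sqrt{\log N_k}$ with probability at most $2N_k^{-\ep^2/(2\kappa^2)}$. These probabilities are summable in $k$. Apply the Borel--Cantelli lemma and let $\ep\to0$.
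\end{proof}

The numerical calculation in \cite{BNS} gives $\frac34\int_0^1f_1\approx0.102\,\kappa^2$. The limit is thus about $0.948\,\kappa$, whereas independent variables would give $\kappa$.

\begin{rmk}\label{R:open}
Suppose that $a_n/n$ grows faster than every power of $\log n$. Then Theorem \ref{T:main}(ii) gives the almost sure rate $(n/a_n)^\gamma$ for $\wt W$, for every $\gamma<1/2$. Example \ref{E:power} shows that no larger exponent than $1/2$ is possible in general. For denser sequences, such as the primes, we have proved this rate only for $\gamma<1/4$. Whether every $\gamma<1/2$ is attainable for these sequences remains open.
\end{rmk}

\section{Appendix}

The first lemma is a standard maximal inequality. The second describes the smoothed maximum of \cite{ALO,PV}, in the form that we need.

\begin{lemma}\label{L:max}
Let $q>0$. For each $a\in\bN$, let $\{U_{a,i}\}_i$ be a collection of at most $4a$ random variables, with $\|U_{a,i}\|_r\le r^q$ for all $r\ge2$. Then $E\sup_{a,i}(\log2a)^{-q}|U_{a,i}|\le C_q$.
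\end{lemma}

\begin{proof}
Let $y=(\log2a)^{-q}|U_{a,i}|$, $r=4\log2a$, and $M=4^qe$. Then $y\le M+M^{1-r}y^r$, and $M^{1-r}Ey^r\le Me^{-r}=M(2a)^{-4}$. The last bound is summable over $a$ and $i$.
\end{proof}

\begin{lemma}\label{L:soft}
Let $1\le m\le d$. There are smooth functions $\Psi:\bR^m\to\bR$ and $v:\bR^m\to(0,\infty)^m$ such that $\Psi(0)\le2$ and, for all $x$,
\[
\Psi(x)\ge|x|_\infty,\qquad |\nabla\Psi(x)|_1\le1,\qquad |v(x)|_p=d^{\eta/2},\qquad \nabla^2\Psi(x)\le\frac2\eta\diag(v(x))^2 .
\]
\end{lemma}

\begin{proof}
Let $\alpha=1/\eta-1$. For $z>|x|_\infty$, put
\[
L(x,z)=z+\frac1{2\alpha d}\sum_{i=1}^m\big((z-x_i)^{-\alpha}+(z+x_i)^{-\alpha}\big),
\]
and define $\Psi(x)=\min_zL(x,z)$. Clearly $\Psi(x)\ge|x|_\infty$ and $\Psi(0)\le L(0,1)\le2$. We have $L_{zz}>0$, and $L\to\infty$ at both ends of the range of $z$. So the minimizer $z=z(x)$ is unique, and it is smooth by the implicit function theorem. The equation $L_z=0$ says that the positive numbers
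\[
r_i=\frac1{2d}\big((z-x_i)^{-\alpha-1}+(z+x_i)^{-\alpha-1}\big)
\]
sum to $1$. Also $|\partial_i\Psi|=|L_{x_i}|\le r_i$, which gives the bound on the gradient. Finally, $\nabla^2\Psi=L_{xx}-L_{xz}L_{zx}/L_{zz}\le L_{xx}$. The matrix $L_{xx}$ is diagonal, with entries
\[
\frac{\alpha+1}{2d}\big((z-x_i)^{-\alpha-2}+(z+x_i)^{-\alpha-2}\big)\le\frac{(2dr_i)^{1+\eta}}{2d\eta}\le\frac2\eta\,d^\eta r_i^{1+\eta}.
\]
It remains to take $v_i=d^{\eta/2}r_i^{1/p}$.
\end{proof}

\end{document}
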